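\documentclass[onecolumn,11pt]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{The Geiger--Nuttall Law for Simultaneous Decay into Three or More Charged Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state lifted slightly above the threshold of complete break--up is studied for $N\geq3$ positively charged particles with short--range forces. No subsystem is bound, so the particles can only leave together. It is proved that the state decays exponentially with the width $\Gamma=\exp[-(\pi\nu+o(1))/\sqrt E]$, where $E\to0$ is the decay energy and $\nu$ is the least Coulomb energy of a configuration with unit hyperradius. The law holds for every ground state of spinless bosons or distinguishable particles. For arbitrary spins and statistics, and for excited states, it holds for a generic $N$--body force. The corresponding lower bound on the lifetime has no exceptions. For $N=3$ this establishes the WKB exponent proposed for two--proton radioactivity and for the direct decay into three $\alpha$--particles.
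\end{abstract}

\maketitle

\section{Introduction}

In \cite{gamow} the Geiger--Nuttall law of $\alpha$--decay, $\ln\Gamma\sim-\mathrm{const}/\sqrt E$, was explained by tunneling through the Coulomb barrier. Goldansky \cite{gold} predicted decays in which two protons leave together because neither can be emitted alone (for a review see \cite{review}). The barrier is then six--dimensional and the variables do not separate. The known formulas for the width rest on approximations. In \cite{gz} the Coulomb interaction is replaced by a separable one. In \cite{garrido} the WKB integral is taken along paths on which the triangle of particles keeps its shape, and is then minimized over the shapes. As far as we know, the true exponent has not been derived from the Schr\"odinger equation. Here we do this for any number of fragments. For three fragments the result confirms the prediction of \cite{garrido}.

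The rigorous results closest to ours concern one particle in a long--range repulsive field \cite{yafaev,nakamura}, thresholds formed by two clusters \cite{sw}, and shape resonances behind a smooth barrier that decays at infinity \cite{hs,flm,dm}. A rescaling makes our problem semiclassical as well. However, the well shrinks to a singular point, and the potential remains singular on the collision planes, which extend to infinity. It is also known that Coulomb repulsion keeps a bound state square integrable when it reaches the threshold \cite{gridnev}, see \cite{hjl} for the fall--off of such states. Our question is what happens on the other side of the threshold.

Let $N\geq3$ particles have masses $m_i$ and charges $q_i>0$, and set $\hbar=1$. The space $X=\{x\in\mathbb R^{3N}:\sum m_ix_i=0\}$ has dimension $d=3N-3$. We give it the norm $r=|x|=(2\sum m_i|x_i|^2)^{1/2}$, in which the kinetic energy is $-\Delta$. With $x_{ij}=x_i-x_j$ the Hamiltonian reads
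\begin{equation}
H=-\Delta+U+S,\qquad U=\sum_{i<j}\frac{q_iq_j}{|x_{ij}|},\qquad S=\sum_{i<j}S_{ij}(x_{ij})+V(x).
\end{equation}
The particles may have spin and may be bosons or fermions. By $\cH\subset L^2(X;\mathbb C^n)$ we denote the subspace with the required permutation symmetry. The pair forces $S_{ij}$ and the $N$--body force $V$ are measurable Hermitian matrices, $S_{ij}$ acts on the spins of the pair, and identical particles enter symmetrically. We always assume that $S$ is \emph{short--range}, which means
\begin{equation}\label{short}
|S_{ij}(y)|\leq C|y|^{-1}\langle y\rangle^{-3},\qquad |V(x)|\leq C\langle r\rangle^{-4},
\end{equation}
where $\langle y\rangle=(1+|y|^2)^{1/2}$. The least such $C$ is denoted by $\|S\|$. Note that $|S|\leq\mathrm{const}\,\|S\|\,U$. The domain $\Dom H$ consists of the functions in $\cH$ of Sobolev class $H^2$. For a subset $\mathfrak C$ of the particles, $H_{\mathfrak C}$ is its intrinsic Hamiltonian (without $V$) on its own symmetry subspace.

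We study $H_\lambda=H+\lambda B$ for $\lambda\downarrow0$, where $B$ is another short--range interaction. There are two requirements.
\begin{itemize}
\item[R1] If $2\leq\#\mathfrak C<N$, then $H_{\mathfrak C}\geq0$ and $\ker H_{\mathfrak C}=\{0\}$.
\item[R2] Zero is a simple eigenvalue of $H$. Its normalized eigenfunction $\phi$ satisfies $b:=(\phi,B\phi)>0$.
\end{itemize}
R1 forbids sequential decay near the threshold. R2 says that the perturbation moves a state from the threshold into the continuum. Negative eigenvalues of $H$ are allowed. The two quantities that enter the result are
\begin{equation}
\nu=\min_{|x|=1}U(x),\qquad \kappa(u)=\sup\bigl\{s\geq0:\ e^{2\sqrt{sr}}u\in L^2\bigr\}.
\end{equation}
Thus $U\geq\nu/r$, and $\kappa(u)$ measures the fall--off of $u$.

Scalar products are antilinear in the first argument, and $\|u\|_\rho$ is the $L^2$ norm over $\{r\leq\rho\}$. We put $Q(u)=\|\nabla u\|^2+(u,Uu)$ and let $\cE$ be the Hilbert space of properly symmetric functions with $Q(u)<\infty$. The symbol $\tilde H$ stands for any operator $-\Delta+U+\tilde S$ with $\|\tilde S-S\|$ below a small fixed number, for example $H_\lambda$. All constants are uniform in $\tilde S$. For a real, bounded, symmetric Lipschitz function $\zeta$ one has Agmon's identity \cite{agmon}
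\begin{equation}\label{agmon}
\re\bigl(\zeta^2u,(\tilde H-z)u\bigr)=\bigl(\zeta u,(\tilde H-\re z)\zeta u\bigr)-\|u\nabla\zeta\|^2 .
\end{equation}
The potentials are infinitesimally form bounded, so (\ref{agmon}) implies what we call the \emph{gradient bound}. For $|z|\leq1$, the norm of $\nabla u$ over a spherical shell is at most $C$ times the sum of the norms of $u$ and $(\tilde H-z)u$ over the shell enlarged by one. Here $C$ does not depend on the shell, which may also be a ball or all of $X$.

The first lemma describes the barrier. Its part (ii) is a version of the effect found in \cite{gridnev}.

\begin{lemma}\label{lem:barrier}
Suppose that R1 holds.

(i) There are $c,C,R_0>0$ such that every $u\in\cE$ vanishing for $r\leq R_0$ satisfies
\begin{equation}\label{barrier}
(u,\tilde Hu)\geq c\,Q(u),\qquad (u,\tilde Hu)\geq\int\Bigl(\frac\nu r-\frac C{r^2}\Bigr)|u|^2 .
\end{equation}

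(ii) If $u\in\cE$ and $\tilde Hu$ has compact support, then $u\in L^2$ and $\kappa(u)\geq\nu$.

(iii) The map $H\colon\cE\to\cE^*$ is Fredholm of index zero. If $H\geq0$ and $\ker H=\{0\}$, then $H\geq cQ$ for some $c>0$.
\end{lemma}

\begin{proof}
We use induction on the number of particles, starting with two, where R1 is empty. By R1 and the induction hypothesis, $H_{\mathfrak C}\geq cQ_{\mathfrak C}$ for every proper subsystem.

Take the IMS partition $\sum_aJ_a^2=1$ indexed by the splittings into two clusters \cite{cfks}. Each $J_a$ is invariant under permutations of identical particles inside the clusters, and $|\nabla J_a|\leq C/r$. For $r\geq1$ the distances between particles of different clusters are at least $cr$ on its support. There the part of $S$ not belonging to the clusters is $O(r^{-4})$. Hence
\[
(u,Hu)\geq c\sum_aQ(J_au)-C\int r^{-2}|u|^2\geq c\,Q(u)-C\int r^{-2}|u|^2 .
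\]
Since $U\geq\nu/r$, this gives the first inequality in (\ref{barrier}) for large $R_0$. It persists under a small change of $S$.

Now let $j_1^2+j_2^2=1$, where $j_1,j_2$ are smooth functions of $rU(x)$, with $j_1=0$ for $rU\geq2\nu/c$ and $j_2=0$ for $rU\leq\nu/c$. Then $|\nabla j_{1,2}|\leq C/r$. On the support of $j_1$ we have $\tilde S=O(r^{-4})$ and $U\geq\nu/r$. To $j_2u$ we apply the first inequality, noting that $cU\geq\nu/r$ on its support. The IMS formula yields the second inequality.

For (ii) fix $s<\nu$ and a large $R$. Use (\ref{agmon}) with $\zeta=\chi(r)\exp(2\sqrt{s\min(r,L)})$, where $\chi$ rises from $0$ to $1$ on $[R,2R]$. By (\ref{barrier}) we get $\int r^{-1}\zeta^2|u|^2\leq C\|u\|_{2R}^2$ uniformly in $L$. Now let $L\to\infty$.

For (iii), a radial partition of unity and (i) give $(u,Hu)+C\|u\|^2_{2R_0}\geq cQ(u)$ on $\cE$. The embedding of $\cE$ into $L^2(r\leq2R_0)$ is compact, so $H$ is Fredholm of index zero. By (ii) its kernel in $\cE$ is its kernel in $\cH$. If this kernel is trivial and $H\geq0$, then $H$ is a nonnegative invertible form on $\cE$, and hence coercive.
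\end{proof}

In particular $\kappa(\phi)\geq\nu$. Our main result concerns the survival amplitude $a_\lambda(t)=(\phi,e^{-itH_\lambda}\phi)$.

\begin{theorem}\label{th:main}
Suppose that R1 and R2 hold, and let $\lambda\downarrow0$.

(a) For every $s<\nu$ one has $|a_\lambda(t)|\to1$ uniformly for $0\leq t\leq\exp(\pi s/\sqrt{\lambda b})$.

(b) If $\kappa(\phi)=\nu$, then there are $E_\lambda,\Gamma_\lambda>0$ such that
\begin{gather}
\sup_{t\geq0}\bigl|a_\lambda(t)-e^{-iE_\lambda t-\Gamma_\lambda t/2}\bigr|\to0,\label{explaw}\\
E_\lambda/\lambda\to b,\qquad \sqrt{E_\lambda}\,\ln\Gamma_\lambda\to-\pi\nu .\label{gn}
\end{gather}
\end{theorem}

The proof is given in Sec.~\ref{sec:proof}. In Sec.~\ref{sec:appl} we show that $\kappa(\phi)=\nu$ for ground states of spinless bosons or distinguishable particles, and for generic forces in all other cases. No analyticity or smoothness of $S$ is needed, and the minima of $U$ on the sphere may be degenerate.

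The difficult half of (\ref{gn}) is the lower bound on the width. As in \cite{dm}, it comes from a Carleman estimate. Ours is of the radial type used in \cite{cv,datchev}, and it relies on the sign of the commutator for repulsive forces, first exploited in \cite{lavine}. The new point is that the Carleman weight can be taken arbitrarily close to the Agmon weight, uniformly down to $E=0$ and in spite of the collision planes. This reduces the width to the fall--off of the single function $\phi$.

\section{Weighted Bounds Outside a Ball}

In this section only R1 is assumed. We write
\[
D=\partial_r+\frac{d-1}{2r},\qquad-\Delta=-D^2+r^{-2}\Lambda,\qquad\Lambda=-\Delta_{S^{d-1}}+\frac{(d-1)(d-3)}4 .
\]
For real radial $f$ one has $2\re(fv,Dv)=-(v,f'v)$. Since $d\geq6$, we have $\Lambda\geq-\Delta_{S^{d-1}}+1$. Hardy's inequality in $x_{ij}$, applied to products of a fixed radial function and a function on the sphere, therefore gives on each sphere
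\begin{equation}\label{hardy}
|x_{ij}|^{-2}\leq Cr^{-2}\Lambda .
\end{equation}
The next lemma shows that the short--range forces do not spoil the sign of the radial commutator.

\begin{lemma}\label{lem:comm}
Let $w>0$ and $\psi$ be bounded real functions of $r\geq1$, with $w$ and $\psi'$ Lipschitz and
\[
0\leq w'\leq w/r,\qquad|\psi'|\leq C_0r^{-1/2}.
\]
There are $R_1,E_1,C>0$, depending on $w,\psi$ only through $C_0$, with the following property. If $u\in\Dom H$ vanishes for $r\leq R_1$, $|\re z|\leq E_1$, $k\in[-1,1]$ and $v=e^{\psi-ikr}u$, then
\begin{equation}\label{comm}
2\re(wDv,\tilde Hv)\geq\int w'|Dv|^2+\int\Bigl(\frac wr-w'\Bigr)U|v|^2-C\int\frac wr|v|\,e^\psi|(\tilde H-z)u| .
\end{equation}
\end{lemma}

\begin{proof}
The integrations by parts below are done for smooth functions of compact support and extend to $H^2$ by continuity. Put $A=(v,wr^{-3}\Lambda v)$, and denote the last integral in (\ref{comm}) by $Y$. Since $U$ is homogeneous of degree $-1$,
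\begin{equation}\label{virial}
2\re\bigl(wDv,(-\Delta+U)v\bigr)=\int w'|Dv|^2+\Bigl(v,\Bigl(\frac{2w}r-w'\Bigr)r^{-2}\Lambda v\Bigr)+\int\Bigl(\frac wr-w'\Bigr)U|v|^2 .
\end{equation}
The middle term is at least $A$. It suffices to prove $|2\re(wDv,\tilde Sv)|\leq A+CY$.

For a given pair write $x=y+y'$, where $y'$ is the orthogonal projection of $x$ on the plane $x_i=x_j$. Then $rD=y\cdot\nabla+y'\cdot\nabla+(d-1)/2$, $|y|$ is proportional to $|x_{ij}|$, and $\tilde S_{ij}$ does not depend on $y'$. We integrate the term with $y'\cdot\nabla$ by parts and use $|\operatorname{div}(y'w/r)|\leq Cw/r$. The other terms, and the contribution of the $N$--body force, are estimated directly by (\ref{short}). The result is
\[
|2\re(wDv,\tilde Sv)|\leq C\sum_{i<j}\int\frac wr\langle x_{ij}\rangle^{-3}\bigl(|x_{ij}|^{-1}|v|^2+|v||\nabla v|\bigr).
\]
Let $v_0=e^\psi u$, so that $|\nabla v|\leq|\nabla v_0|+|v_0|$. For $M\geq1$ define
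\[
\Theta^2=\frac wr\sum_{i<j}\frac1{M^2+|x_{ij}|^2},\qquad Z=\int\Theta^2\bigl(|\nabla v_0|^2+U|v_0|^2\bigr).
\]
Then $|2\re(wDv,\tilde Sv)|\leq CM^2Z$.

To bound $Z$, apply (\ref{agmon}) with $\zeta=\Theta e^\psi$ and use the first inequality in (\ref{barrier}):
\begin{equation}\label{Qbound}
c\,Q(\Theta v_0)\leq\int(E_1+2\psi'^2)\Theta^2|v|^2+2\int|\nabla\Theta|^2|v|^2+CY .
\end{equation}
For $r\geq R_1$ we have
\[
|\nabla\Theta|^2\leq C\Theta^2\Bigl(r^{-2}+\sum_{i<j}(M^2+|x_{ij}|^2)^{-1}\Bigr)\leq C(R_1^{-1}+M^{-1})\,U\Theta^2 ,
\]
with $C$ independent of $M$ and $R_1$. Fix a large $M$. For large $R_1$ the terms with $\nabla\Theta$ in (\ref{Qbound}) are then absorbed by $Z$. By (\ref{hardy}), $\int\Theta^2|v|^2\leq CA$. Thus $Z\leq C(E_1+C_0^2/R_1)A+CY$. It remains to take $E_1$ small and $R_1$ large.
\end{proof}

We now construct the Carleman weight. Given $0<s<s'$, choose a Lipschitz function $G\geq0$ on $[0,\infty)$, with support $[0,t_1]$, such that for some $\delta>0$
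\begin{equation}\label{G}
G(0)^4=s,\qquad(G^4)'\geq-1+\delta,\qquad\int_0^\infty t^{-1/2}G(t)^2\,dt\leq\frac{\pi s'}2 .
\end{equation}
To obtain $G$, follow the graph of $(s-(1-\delta)t)^{1/4}$ almost to its zero and continue along the tangent down to the axis. The integral is then close to $\pi s/(2\sqrt{1-\delta})$, so a small $\delta$ will do. For $E\geq0$ set
\begin{equation}\label{weight}
p(r)=(1-r^{-1/4})^{1/2}\,r^{-1/2}G(Er)^2,\qquad\psi_E(r)=\int_1^rp,\qquad w=\min(r,r_1),
\end{equation}
where $r_1=t_1/E$, and $r_1=\infty$ if $E=0$. Then
\begin{equation}\label{psi}
2\psi_E\leq\frac{\pi s'}{\sqrt E},\qquad\psi_0(r)=2\sqrt{sr}+O(r^{1/4}),
\end{equation}
and $\psi_E\to\psi_0$ locally uniformly as $E\to0$.

\begin{lemma}\label{lem:carl}
There are $R,C>0$ such that for all small $E\geq0$ the following holds. Let $u\in\Dom H$ vanish for $r\leq R$, and let it have compact support if $E=0$. Then $v=e^{\psi_E}u$ satisfies
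\begin{equation}\label{carl}
\int_{r\leq r_1}\bigl(rp|Dv|^2+r^{-3/2}|v|^2\bigr)\leq C\int w\bigl(|Dv|+r^{-1}|v|\bigr)\,e^{\psi_E}|(\tilde H-E)u| .
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{\psi_E}(\tilde H-E)u=(\tilde H-E-p^2+2pD+p')v$. Pair this with $2wDv$ and take the real part. The term with $\tilde H$ is handled by Lemma~\ref{lem:comm} with $k=0$, $z=E$. (For $E=0$ the weights need only be bounded on the support of $u$.) The other terms give
\[
\int\Bigl\{\bigl(w(E+p^2)\bigr)'|v|^2+4wp|Dv|^2\Bigr\}+2\re(wDv,p'v).
\]
All integrands vanish for $r>r_1$. For $r<r_1$ we have $w(E+p^2)=Er+(1-r^{-1/4})G(Er)^4$, so by (\ref{G})
\[
\bigl(w(E+p^2)\bigr)'\geq\delta E+\tfrac14r^{-5/4}G(Er)^4\geq c\,r^{-5/4}.
\]
Indeed, $G^4\geq s/2$ on some interval $[0,t_0]$, and $E\geq t_0/r$ if $Er\geq t_0$.

Since $E\leq t_1/r$ and $G$ is Lipschitz, $|p'|\leq Cr^{-3/2}G(Er)$. Hence $wp'^2\leq Cr^{-3/2}p$ and
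\[
2w|p'||Dv||v|\leq wp|Dv|^2+Cr^{-3/2}|v|^2 .
\]
For large $R$ the last term is absorbed by $cr^{-5/4}|v|^2$, and (\ref{carl}) follows.
\end{proof}

We also need a radiation bound of the kind introduced in \cite{is}.

\begin{lemma}\label{lem:rad}
Let $z=E\pm i\eta$ with $0<\eta\leq E$ and $E$ small. Suppose that $u\in\Dom H$ vanishes for $r\leq R_1$, with $R_1$ large and fixed, and that $h=(\tilde H-z)u$ vanishes for $r\geq\rho$. Then
\begin{equation}\label{rad}
\|r^{-1/4}(D\mp i\sqrt E)u\|^2+\|r^{-3/4}u\|^2\leq C\rho^{5/2}\|h\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $k=\pm\sqrt E$, $\sigma=\im z$ and $v=e^{-ikr}u$. Then $0<\sigma/k\leq1$ and
\[
e^{-ikr}h=(\tilde H-2ikD-i\sigma)v .
\]
Let $w=\min(r,L)^{1/2}$ with $L>\rho$. Pair the equation with $2wDv+(\sigma/k)wv$ and take the real part. The terms $-2ikDv$ and $-i\sigma v$ contribute
\[
2\sigma\im(wDv,v)+2\sigma\im(wv,Dv)=0 .
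\]
By (\ref{agmon}) with $\zeta=w^{1/2}$ and by (\ref{barrier}), $\re(wv,\tilde Hv)\geq0$. To the remaining term we apply Lemma~\ref{lem:comm} with $\psi=0$. Since $w'\leq w/(2r)$, we obtain
\[
\int\Bigl(w'|Dv|^2+\frac{\nu w}{2r^2}|v|^2\Bigr)\leq C\int w(|Dv|+|v|)|h| .
\]
Apply the Schwarz inequality on $\{r\leq\rho\}$ and let $L\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first estimate how much of a solution leaks through the barrier.

\begin{lemma}\label{lem:leak}
Fix $0<s<\nu$ and a sufficiently large $R$. Let $z=E\pm i\eta$ with $0<\eta\leq E$ and $E$ small. Suppose that $u\in\Dom H$, $\|u\|_{2R}\leq1$ and $(\tilde H-z)u=0$ for $r>R$. Put $r_0=s/E$ and $u^{\rm out}=\theta(r-r_0)u$, where $\theta$ is a fixed smooth function rising from $0$ to $1$ on $[1,2]$. Then
\begin{gather}
\int_{r\leq r_0+3}r|u|^2\leq C,\label{tight}\\
\eta\|u^{\rm out}\|^2+\eta^{3/2}\|r^{1/4}u^{\rm out}\|^2+\|r^{-1/4}(D\mp i\sqrt E)u^{\rm out}\|^2\leq CE^{-4}e^{-\pi s/\sqrt E}.\label{leak}
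\end{gather}
\end{lemma}

\begin{proof}
Let $m=\int_{r_0\leq r\leq r_0+3}|u|^2$. The function $h=(\tilde H-z)u^{\rm out}$ is supported in $r_0+1\leq r\leq r_0+2$, and $\|h\|^2\leq Cm$ by the gradient bound. Lemma~\ref{lem:rad} gives
\begin{equation}\label{out1}
\|r^{-1/4}(D\mp i\sqrt E)u^{\rm out}\|^2+\|r^{-3/4}u^{\rm out}\|^2\leq CE^{-5/2}m .
\end{equation}
The imaginary part of $(u^{\rm out},h)$ gives $\eta\|u^{\rm out}\|^2\leq Cm$. In the same way, the imaginary part of $(\min(r,L)u^{\rm out},h)$ gives, as $L\to\infty$,
\[
\eta\|r^{1/2}u^{\rm out}\|^2\leq\|u^{\rm out}\|\,\|\nabla u^{\rm out}\|+Cm/E\leq Cm/\eta .
\]
By the Schwarz inequality $\eta^{3/2}\|r^{1/4}u^{\rm out}\|^2\leq Cm$. So (\ref{leak}) will follow from $m\leq CE^{-1}e^{-\pi s/\sqrt E}$.

Let $\epsilon=(\nu-s)/4$ and $r_2=(s+\epsilon)/E$. Define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'=(s/r-E)^{1/2}\ \text{ on }(0,r_0),\qquad\varphi'=-(\epsilon/r)^{1/2}\ \text{ on }(r_0,r_2).
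\]
Then $E+\varphi'^2\leq(s+2\epsilon)/r$ and $\sqrt{sr}\leq\varphi\leq2\sqrt{sr}$ on $(0,r_0)$. Moreover,
\[
2\varphi(r_0)=\pi s/\sqrt E,\qquad\varphi(r_2-1)\leq\varphi(r_0)-c/\sqrt E .
\]
Use (\ref{agmon}) with $\zeta=\chi e^\varphi$, where the cut--off $\chi(r)$ is supported in $[R,r_2]$ and equals one on $[2R,r_2-1]$. For large $R$, (\ref{barrier}) gives $\tilde H\geq(s+3\epsilon)/r$ on the support of $\chi$. By (\ref{out1}), the integral of $|u|^2$ over $r_2-1\leq r\leq r_2$ is at most $CE^{-4}m$. Therefore
\[
\epsilon\int r^{-1}\zeta^2|u|^2\leq C+CE^{-4}e^{-2c/\sqrt E}e^{2\varphi(r_0)}m .
\]
The left side is at least $cEe^{2\varphi(r_0)}m$, so for small $E$ it absorbs the last term. The resulting bound $\int r^{-1}\zeta^2|u|^2\leq C$ contains both (\ref{tight}) and the required estimate of $m$.
\end{proof}

From now on R2 is assumed too. We remove the zero eigenvalue by a perturbation of rank one. Let $V_0$ be the multiple of the indicator function of a large ball for which $(\phi,V_0\phi)=1$, and put
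\begin{equation}
g=V_0\phi,\qquad K_\lambda=H_\lambda+g(g,\cdot),\qquad u_z=(K_\lambda-z)^{-1}g,\qquad F(z)=(g,u_z).
\end{equation}
Then $K_0\phi=g$ and $\ker K_0=\{0\}$. Indeed, pairing $K_0u=0$ with $\phi$ gives $(g,u)=0$. Thus $u$ is a multiple of $\phi$, and this multiple is zero. We shall use the identities
\begin{equation}\label{ident}
(H_\lambda-z)u_z=(1-F(z))g,\qquad\im F(z)=\im z\,\|u_z\|^2,\qquad F'(z)=(u_{\bar z},u_z).
\end{equation}

\begin{lemma}\label{lem:F}
Let $0<s<\nu$ and $0<\delta<1/2$ satisfy $s\sqrt{1+\delta}<\nu$. Put
\[
\gamma=e^{-\pi s/\sqrt{\lambda b}},\qquad I=[(1-\delta)\lambda b,(1+\delta)\lambda b].
\]
The following holds as $\lambda\downarrow0$, uniformly in $z=E+i\eta$ with $E\in I$ and $0<\eta\leq\lambda b/2$.

(i) $u_z\to\phi$ in $L^2_{\rm loc}$. If $\eta\geq\gamma$, the convergence holds in $L^2$.

(ii) $F'(z)=1+o(1)+O(\gamma\eta^{-3/4})$.
\end{lemma}

\begin{proof}
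We apply Lemma~\ref{lem:leak} with some $s_1\in(s\sqrt{1+\delta},\nu)$ in place of $s$, and with $R$ beyond the support of $g$. The right side of (\ref{leak}) is then $o(E\gamma)$.

Take any sequence of admissible pairs $(\lambda,z)$ with $\lambda\to0$, and let $\alpha=1/\max(1,\|u_z\|_{2R})$. By (\ref{tight}) and the gradient bound, the functions $\alpha u_z$, cut off at $r=r_0+3$, form a precompact set in $L^2$. Along a subsequence they converge to some $u$, and $\alpha\to\alpha_0$. The limit solves $K_0u=\alpha_0g$, so $u=\alpha_0\phi$. If $\alpha_0$ were zero, we would have $\|u\|_{2R}=1$, a contradiction.

Hence $\|u_z\|_{2R}$ stays bounded, and $u_z$, cut off at $r_0+3$, tends to $\phi$ in $L^2$. The same is true of $u_{\bar z}$. If $\eta\geq\gamma$, then $\|u_z^{\rm out}\|\to0$ by (\ref{leak}). This proves (i).

We also get $F'(z)=1+o(1)+(u_-,u_+)$, where $u_+=u_z^{\rm out}$ and $u_-=u_{\bar z}^{\rm out}$. Since $D$ is skew--symmetric,
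\[
-2i\sqrt E\,(u_-,u_+)=\bigl((D+i\sqrt E)u_-,u_+\bigr)+\bigl(u_-,(D-i\sqrt E)u_+\bigr).
\]
By (\ref{leak}) the right side is $o(E\gamma)\,\eta^{-3/4}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We keep the notation of Lemma~\ref{lem:F}. Pair the first identity in (\ref{ident}) with $\phi$. For $z=E+i\gamma$ and $E\in I$ this gives
\begin{equation}\label{Fexp}
1-F(z)=\lambda(B\phi,u_z)-z(\phi,u_z)=\lambda b-E+o(\lambda).
\end{equation}

\emph{Part (a).} By (\ref{Fexp}) and continuity, there is $E\in I$ with $\re F(E+i\gamma)=1$. At this point $|1-F|=\gamma\|u_z\|^2$, so $\|(H_\lambda-E)u_z\|\leq C\gamma$ by (\ref{ident}). Consequently,
\[
\|e^{-itH_\lambda}\phi-e^{-itE}\phi\|\leq2\|u_z-\phi\|+C\gamma t .
\]
Since $s<\nu$ is arbitrary, (a) follows.

\emph{Upper bound on the width.} By Lemma~\ref{lem:F}(ii), $F$ extends continuously to $I$ from above. Let $z,z'$ have real parts in $I$, and let their imaginary parts and $|z-z'|$ lie in $[0,\lambda b/4]$. Integrate $F'$ along the path that goes up from $z'$ by $|z-z'|$, then across, and then down to $z$. This gives
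\begin{equation}\label{holder}
F(z)-F(z')=z-z'+o(|z-z'|)+O(\gamma|z-z'|^{1/4}).
\end{equation}
In particular $F(E)=F(E+i\gamma)+O(\gamma)$. By (\ref{Fexp}) we can choose $E_\lambda\in I$ with $\re F(E_\lambda)=1$, and then $E_\lambda/\lambda\to b$. We fix this choice and define
\[
\Gamma_\lambda=2\im F(E_\lambda).
\]
For any other admissible $s$ and $\delta$, the point $E_\lambda$ lies in the corresponding interval $I$ once $\lambda$ is small. As $\im F(E_\lambda+i\gamma)=O(\gamma)$, we get $\Gamma_\lambda=O(e^{-\pi s/\sqrt{\lambda b}})$ for every $s<\nu$.

\emph{Lower bound on the width.} Suppose that for some $s''>\nu$ one has $\Gamma_\lambda\leq e^{-\pi s''/\sqrt{E_\lambda}}$ along a sequence $\lambda\to0$. Write $E=E_\lambda$. Choose $z=E+i\eta$ with $\eta>0$ so small that
\[
\eta\|u_z\|^2=\im F(z)\leq e^{-\pi s''/\sqrt E}.
\]
Take the weight (\ref{weight}) with parameters $\nu<s<s'<s''$. Apply Lemma~\ref{lem:carl} to $\chi u_z$, where $\chi$ rises from $0$ to $1$ on $[R,R+1]$ and $R$ lies beyond the support of $g$. We have
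\[
(H_\lambda-E)\chi u_z=[-\Delta,\chi]u_z+i\eta\chi u_z .
\]
By Lemma~\ref{lem:F}(i) and the gradient bound, the first term contributes $O(1)$ to the right side of (\ref{carl}). For the second term we use $w\leq t_1/E$, (\ref{psi}) and $\|\nabla u_z\|\leq C\|u_z\|$. Thus
\[
\int_{r\leq r_1}r^{-3/2}e^{2\psi_E}|\chi u_z|^2\leq C+CE^{-1}e^{\pi s'/\sqrt E}\,\eta\|u_z\|^2\leq C .
\]
Since $u_z\to\phi$ locally, it follows that $r^{-3/4}e^{\psi_0}\chi\phi\in L^2$. Then $\kappa(\phi)\geq s>\nu$ by (\ref{psi}), against the assumption of (b). This proves (\ref{gn}).

\emph{The exponential law.} Use (\ref{holder}) with $s\in(3\nu/4,\nu)$. By (\ref{gn}) we have $\gamma\Gamma_\lambda^{1/4}=o(\Gamma_\lambda)$. Hence, uniformly for bounded $\xi$ in the closed upper half--plane,
\[
F(E_\lambda+\Gamma_\lambda\xi)=1+\Gamma_\lambda\bigl(\xi+i/2+o(1)\bigr).
\]
By (\ref{ident}), $(g,(H_\lambda-z)^{-1}g)=F/(1-F)$. So for any fixed $M$ the spectral measure of $g$ is absolutely continuous on $J=[E_\lambda-M\Gamma_\lambda,E_\lambda+M\Gamma_\lambda]$ when $\lambda$ is small. Its density in the variable $\xi$ tends uniformly to $[2\pi(\xi^2+1/4)]^{-1}$.

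Let $M\to\infty$ sufficiently slowly as $\lambda\to0$, and let $g_\lambda$ be the spectral projection of $g$ on $J$. Then $\|g_\lambda\|\to1$, $\|H_\lambda g_\lambda\|\to0$, and
\[
\sup_{t\geq0}\bigl|(g_\lambda,e^{-itH_\lambda}g_\lambda)-e^{-iE_\lambda t-\Gamma_\lambda t/2}\bigr|\to0 .
\]
Every weak limit point of $g_\lambda$ lies in $\ker H$. Since $(g,g_\lambda)=\|g_\lambda\|^2\to1=(g,\phi)$, this limit point is $\phi$. The norms converge as well, so $g_\lambda\to\phi$ strongly, and (\ref{explaw}) follows.
\end{proof}

\section{Application to Cluster Decays}\label{sec:appl}

It remains to verify the condition $\kappa(\phi)=\nu$. For a ground state that crosses the threshold it holds automatically, and so does R2. Below $X'$ is the set of configurations without collisions. It is open, connected and of full measure, and the potentials are locally bounded on it.

\begin{theorem}\label{th:ground}
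Let the particles be spinless bosons or distinguishable, and let R1 hold. Suppose that for $\lambda$ near zero one has $H_\lambda\geq0$ if and only if $\lambda\geq0$. Then R2 holds and $\kappa(\phi)=\nu$, so that (\ref{explaw}) and (\ref{gn}) are valid.
\end{theorem}

\begin{proof}
If $\ker H$ were trivial, Lemma~\ref{lem:barrier}(iii) would give $H_\lambda\geq0$ for all small $|\lambda|$. So $\ker H\neq\{0\}$. If $u\neq0$ is a real element of the kernel, then $|u|$ also minimizes the form of $H$. By Harnack's inequality it is continuous and strictly positive on $X'$. Thus $u$ has one sign, the kernel is one--dimensional, and we can take $\phi>0$.

Clearly $b\geq0$. If $b=0$, then $\phi$ minimizes the form of $H_\lambda$ for small $\lambda>0$. This gives $B\phi=0$, hence $B=0$, contrary to the hypothesis. So R2 holds.

Let $s>\nu$. Choose a small spherical cap $\Omega$ around a minimum of $U$ on the unit sphere, with $\sup_\Omega U<s$. Let $Y>0$ be the first Dirichlet eigenfunction of $\Omega$, and put $\phi_-=e^{-2\sqrt{sr}}Y(x/r)$. In the cone $\{r>R,\ x/r\in\Omega\}$ with $R$ large we have $U+S>0$ and
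\[
H\phi_-=\bigl(U-s/r+O(r^{-3/2})\bigr)\phi_-\leq0 .
\]
Take $c>0$ such that $c\phi_-\leq\phi$ on the base of the cone. Testing $H(c\phi_--\phi)\leq0$ with $(c\phi_--\phi)_+$ shows that $c\phi_-\leq\phi$ in the whole cone. Therefore $\kappa(\phi)\leq s$.
\end{proof}

The hypotheses are met, for instance, if all $S_{ij}\geq0$, $B$ is the indicator function of a ball, and $V$ is the critical negative multiple of $B$. The theorem also covers a core and two protons in the spin singlet with spin--independent forces, because the spatial wave function is then symmetric.

Without positivity we have the following result. Fix pair forces satisfying R1. Let $\mathcal V$ be the Banach space of all $N$--body forces allowed by (\ref{short}). Let $\mathcal M\subset\mathcal V$ consist of those $V$ for which zero is a simple eigenvalue of $H$, and denote the eigenfunction by $\phi_V$.

\begin{theorem}\label{th:generic}
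For any spins and statistics, $\{V\in\mathcal M:\kappa(\phi_V)=\nu\}$ is a dense $G_\delta$ subset of $\mathcal M$. For these $V$, (\ref{explaw}) and (\ref{gn}) hold for every short--range $B$ with $(\phi_V,B\phi_V)>0$.
\end{theorem}

\begin{proof}
\emph{A bound at zero energy.} Fix $s>0$ and the corresponding weight $\psi_0$. Suppose that $u\in\cE$, that $f=\tilde Hu\in L^2$ has compact support, and that $\kappa(u)>s$. Apply Lemma~\ref{lem:carl} with $E=0$ to $u$ cut off for $r\leq R$ and for $r\geq L$. The error from the outer cut--off vanishes as $L\to\infty$. With the Schwarz inequality and the gradient bound we get
\begin{equation}\label{zero}
\int_{r\geq R+1}\Bigl(r^{1/2}|D(e^{\psi_0}u)|^2+r^{-3/2}e^{2\psi_0}|u|^2\Bigr)\leq C\|u\|_{R+2}^2+C\int_{r\geq1}r^{3/2}e^{2\psi_0}|f|^2 .
\end{equation}
Use this for all $s<s'$, together with Fatou's lemma. It shows that the property $\kappa(u)\geq s'$ passes to limits in $\cE$, provided that the sources $f$ stay bounded in $L^2$ and are supported in a fixed ball.

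\emph{The set $\mathcal M$.} Take a point of $\mathcal M$ and include it in $H$, so that it becomes $V=0$. Let $\phi$, $V_0$, $g$ and $K=K_0$ be as in Sec.~\ref{sec:proof}. By Lemma~\ref{lem:barrier}, $K\colon\cE\to\cE^*$ is invertible, and so is $K+V$ for small $V$. Such a $V$ belongs to $\mathcal M$ exactly when
\[
\Phi(V):=(g,(K+V)^{-1}g)=1,
\]
and then we may take $\phi_V=(K+V)^{-1}g$. Thus $\mathcal M$ is locally closed in $\mathcal V$, hence a Baire space, and $\phi_V$ is continuous in $V$. By (\ref{zero}) the sets $\mathcal M_{s'}=\{V\in\mathcal M:\kappa(\phi_V)\geq s'\}$ are closed in $\mathcal M$. It suffices to prove that they have no interior points for $s'>\nu$. Assume that $V=0$ is such a point.

\emph{All sources give a fast fall--off.} Let $\mathcal F$ be the complex linear space of compactly supported $f\in\cH$ with $\kappa(K^{-1}f)\geq s'$. It contains $g$. By (\ref{zero}) it is closed under $L^2$ limits with supports in a fixed ball.

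Let $V_1\in\mathcal V$ have compact support and satisfy $(\phi,V_1\phi)=0$. The derivative of $\Phi$ at zero is $V\mapsto-(\phi,V\phi)$. So the implicit function theorem gives a curve $V(t)=tV_1+\tau(t)V_0$ in $\mathcal M$ with $\tau(t)=O(t^2)$. Since
\[
K^{-1}V(t)\phi_{V(t)}=\phi-\phi_{V(t)},
\]
we have $V(t)\phi_{V(t)}\in\mathcal F$ for small $t$. Dividing by $t$ and letting $t\to0$, we find $V_1\phi\in\mathcal F$. Also $V_0\phi=g\in\mathcal F$. By linearity, $V\phi\in\mathcal F$ for every bounded, compactly supported matrix function $V$ commuting with the permutations, Hermitian or not.

Next, $\phi\neq0$ almost everywhere. Indeed, $|\Delta\phi|\leq C|\phi|$ locally in $X'$. A solution of this inequality that vanishes on a set of positive measure has a zero of infinite order \cite{dfg}, and a solution with such a zero vanishes identically \cite{aron}. Both arguments apply to vector functions. Given a compactly supported $f\in\cH$, take $V=f\phi^*/|\phi|^2$ on the set $\{|f|\leq j|\phi|\}$ and $V=0$ elsewhere. Letting $j\to\infty$, we conclude that $f\in\mathcal F$.

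\emph{A source with a slow fall--off.} Let $\omega$ minimize $U$ on the unit sphere. Fix a unit spinor $e$ and a nonzero function $0\leq f_0\in C_0^\infty(X)$. Let $f_L\in\cH$ be the signed sum over permutations of identical particles of
\[
L^{-1-d/4}f_0\bigl((x-L\omega)/\sqrt L\bigr)\,e .
\]
The particles occupy distinct points in $\omega$, so for large $L$ the supports of the summands are at distances of order $L$ from each other. Put $u_L=K^{-1}f_L$. Then
\[
Q(u_L)\leq C\|r^{1/2}f_L\|^2\leq C/L .
\]
Therefore the functions $L^{d/4}u_L(L\omega+\sqrt L\,y)$ are bounded in $H^1(|y|\leq\sqrt L/2)$. In the variable $y$ we have $L(U+S)\to\nu$ locally uniformly. So these functions converge weakly in $H^1_{\rm loc}$ to $u_\infty e$, where $u_\infty=(-\Delta+\nu)^{-1}f_0$.

Choose $s\in(\nu,s')$. Since $f_L\in\mathcal F$, we can apply (\ref{zero}) to $u_L$, with $Hu_L=f_L-(g,u_L)g$. After multiplication by $L^{1/2}e^{-2\psi_0(L)}$ the right side stays bounded. Moreover, $\psi_0(|L\omega+\sqrt Ly|)-\psi_0(L)\to\sqrt s\,\omega\cdot y$ in $C^1_{\rm loc}$. In the limit we obtain
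\[
\omega\cdot\nabla\bigl(e^{\sqrt s\,\omega\cdot y}u_\infty\bigr)\in L^2(X).
\]
This is impossible. For large $t=\omega\cdot y$, the Fourier transform of $u_\infty$ in the variables orthogonal to $\omega$ equals $a(\xi)e^{-t\sqrt{\nu+|\xi|^2}}$, with $a$ continuous and $a(0)>0$. Since $s>\nu$, its product with $e^{\sqrt s\,t}$ grows exponentially for all small $\xi$, and so does the $t$--derivative of this product.
\end{proof}

We close with the value of $\nu$. Let $m_{\rm tot}=\sum m_i$. Since $r^2=2m_{\rm tot}^{-1}\sum_{i<j}m_im_j|x_{ij}|^2$, H\"older's inequality gives
\begin{equation}\label{nu}
\nu\geq\Bigl[\sum_{i<j}(q_iq_j)^{2/3}\Bigl(\frac{2m_im_j}{m_{\rm tot}}\Bigr)^{1/3}\Bigr]^{3/2}.
\end{equation}
Equality holds exactly when there is a configuration with $|x_{ij}|^3$ proportional to $q_iq_j/(m_im_j)$. For $N=3$ this is the optimal path found in \cite{garrido}. For three identical particles the triangle is equilateral and $\nu=3q^2\sqrt{2m}$, which is $3\sqrt2$ times Gamow's constant for two of them. For two protons and a core of charge $Ze$ and mass $Am$ the triangle exists when $A\leq8Z$, and (\ref{gn}) becomes
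\begin{equation}
\ln\Gamma=-\bigl(1+o(1)\bigr)\,\pi e^2\sqrt{\frac{2m}{(A+2)E}}\;\bigl(1+2Z^{2/3}A^{1/3}\bigr)^{3/2}.
\end{equation}

The results have definite limits. They determine the exponent but not the prefactor of the width. They concern the limit $E\to0$, in which the decay energy lies below all resonances of the subsystems. The fragments are treated as structureless, and spin--orbit forces are not included. Finally, for an exceptional state with $\kappa(\phi)>\nu$ we have proved only the lower bound on the lifetime in Theorem~\ref{th:main}(a).

\end{document}
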